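\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\asdim}{asdim}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\W{\mathcal W}

\begin{document}

\title{The asymptotic dimension of unbounded actions of $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic dimension is the large-scale analog of covering dimension. We prove that, for $n\ge 3$, every action of a finite index subgroup of $\SL_n(\Z)$ by isometries on a metric space of asymptotic dimension less than $n(n-1)/2$ has bounded orbits. Nothing else is assumed about the space. The same holds for quasi-actions and for arithmetic Chevalley groups of rank at least two, with the number of positive roots as the bound. For $\SL_n(\Z[1/p])$ we show that the least dimension of an unbounded action is exactly $n-1$. The main step is to show that the orbits of an isometry of a space of finite asymptotic dimension are either bounded or proper.
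\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $n\ge 3$. Many theorems say that $\SL_n(\Z)$ has no interesting action on a space of small dimension. Serre proved in \cite{Serre} that it fixes a point in every tree on which it acts. Farb extended this in \cite{Farb} to CAT(0) cell complexes of dimension less than $n-1$; see \cite{Ye} for actions with parabolic elements and \cite{FL, BBBS} for other lattices. For smooth actions on compact manifolds, the corresponding statement is Zimmer's conjecture, proved for this group by Brown, Fisher and Hurtado \cite{BFH}.

In coarse geometry, one asks for a bounded orbit instead of a fixed point. Manning proved in \cite{Manning} that every quasi-action of $\SL_n(\Z)$ on a tree has bounded orbits, and Haettel proved in \cite{Haettel} that every action of a higher rank lattice on a Gromov-hyperbolic space is elementary. Both results depend on negative curvature. It is natural to ask what can be deduced from dimension alone: how small can the asymptotic dimension of a metric space be if $\SL_n(\Z)$ acts on it with unbounded orbits?

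For a metrically proper action, the orbit contains a coarse copy of the group of unipotent upper triangular matrices. That group has asymptotic dimension $n(n-1)/2$ by a theorem of Dranishnikov and Smith \cite{DS}. For a general action, even the orbit of a single element is hard to control. Ca{\l}ka showed in \cite{Calka} that an orbit of an isometry of a \emph{proper} metric space is either bounded or leaves every ball for good. This fails in general: Edelstein found in \cite{Edelstein} an isometry of Hilbert space with an unbounded orbit that returns to a ball infinitely often.

In this paper we show that Edelstein's phenomenon requires infinite asymptotic dimension, and we use this to prove that the bound $n(n-1)/2$ holds for all unbounded actions.

\subsection{Results}

The definitions needed for this summary are in Section~\ref{section:lengths}. Our metric spaces are not assumed to be proper, geodesic or complete, and they satisfy no curvature condition.

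We first prove that if $g$ is an isometry of a metric space of finite asymptotic dimension, then either $\langle g\rangle$ has bounded orbits or it acts metrically properly. See Theorem~\ref{theorem:cyclic} and Corollary~\ref{corollary:isometry}. The closest earlier results that we know, apart from Ca{\l}ka's, are Manning's study of the Cayley graphs of $\Z$ arising from quasi-actions on trees \cite[Section~3.2]{Manning}, and a theorem of Dikranjan and Protasov \cite{DP}. They show that the coarse structure defined on an abelian group by a nontrivial $T$-sequence has infinite asymptotic dimension.

Our main result is that \emph{every quasi-action of a finite index subgroup of $\SL_n(\Z)$ on a metric space of asymptotic dimension less than $n(n-1)/2$ has bounded orbits}. More generally, this holds for every simply connected Chevalley group of rank $r\ge 2$ over the ring of integers of a number field, with $n(n-1)/2$ replaced by the number of positive roots. If finitely many primes (at least one) are inverted, the bound becomes $r$, and this is sharp. See Theorem~\ref{theorem:main}. As in \cite{Manning}, we treat the elementary matrices one at a time and then apply bounded generation.

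Trees have asymptotic dimension at most one, so this contains Manning's theorem for $\SL_n(\Z)$. It also shows that $\SL_3(\Z)$ has no unbounded quasi-action on a planar graph, on a graph with an excluded minor, or on a complete Riemannian plane (Corollary~\ref{corollary:planar}). The group $\SL_n(\Z)$ does act with unbounded orbits on a space of asymptotic dimension $n(n+1)/2-1$. So we determine the least dimension for this group up to an error of $n-1$, but not exactly (Remark~\ref{remark:sharp}).

\subsection{Outline}

Section~\ref{section:lengths} translates actions into length functions and recalls what we need about asymptotic dimension. In Section~\ref{section:cyclic} we prove the dichotomy for cyclic groups. Section~\ref{section:roots} extends it to nilpotent groups and applies it to the root subgroups of a Chevalley group. The main theorem and its consequences are in Section~\ref{section:orbits}.

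\section{Lengths and asymptotic dimension}\label{section:lengths}

\subsection{Lengths}

Only one orbit of an action will matter, so it is convenient to pull the metric back to the group.

\begin{definition}
A \emph{length} on a group $\Gamma$ is a function $\ell:\Gamma\to[0,\infty)$ such that
\[
\ell(1)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\le \ell(g)+\ell(h).
\]
We give $\Gamma$ the left-invariant pseudometric $\ell(g^{-1}h)$. A subset is \emph{bounded} if $\ell$ is bounded on it. The length is \emph{proper} on a subgroup if every bounded subset of that subgroup is finite.
\end{definition}

Finite unions, finite products and inverses of bounded sets are bounded. In particular, a subgroup is bounded as soon as it has a bounded subgroup of finite index. We will use these facts without comment.

A \emph{quasi-action} of $\Gamma$ on a metric space $X$ is a map $(g,x)\mapsto g\cdot x$ for which there are constants $\kappa\ge1$ and $\epsilon\ge0$ with
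\begin{gather*}
d(g\cdot x,g\cdot y)\le\kappa\, d(x,y)+\epsilon,\\
d(g\cdot(h\cdot x),(gh)\cdot x)\le\epsilon,\qquad d(1\cdot x,x)\le \epsilon
\end{gather*}
for all $g,h\in\Gamma$ and $x,y\in X$. An action by isometries is a quasi-action.

\begin{lemma}\label{lemma:orbit}
Suppose that $\Gamma$ quasi-acts on $X$, and let $x\in X$. There is a length on $\Gamma$ for which the orbit map $g\mapsto g\cdot x$ is a quasi-isometric embedding.
\end{lemma}
\begin{proof}
Set $\rho(g,g')=\sup_{h\in\Gamma} d((hg)\cdot x,(hg')\cdot x)$. Taking $h=1$ and using the axioms, we get
\[
d(g\cdot x,g'\cdot x)\le\rho(g,g')\le\kappa\, d(g\cdot x,g'\cdot x)+3\epsilon .
\]
Thus $\rho$ is finite. It is a left-invariant pseudometric, so $\ell(g)=\rho(1,g)$ is the required length.
\end{proof}

The orbits are bounded if and only if this length is bounded. A subgroup \emph{acts metrically properly} if the length is proper on it.

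\subsection{Asymptotic dimension}

There are several equivalent definitions of asymptotic dimension; see \cite{BD}. We use the following one.

\begin{definition}\label{def:asdim}
A pseudometric space $X$ satisfies $\asdim X\le d$ if for every $\lambda>0$ there is a cover $\U$ of $X$ such that:
\begin{enumerate}
\item The members of $\U$ have uniformly bounded diameter.
\item Every point lies in at most $d+1$ members of $\U$.
\item Every subset of diameter at most $\lambda$ is contained in a member of $\U$.
\end{enumerate}
\end{definition}

If $Y$ embeds coarsely in $X$, then $\asdim Y\le\asdim X$. In particular, the length given by Lemma~\ref{lemma:orbit} satisfies $\asdim(\Gamma,\ell)\le\asdim X$.

We write $h(N)$ for the Hirsch length of a finitely generated nilpotent group $N$.

\begin{lemma}[Dranishnikov--Smith]\label{lemma:hirsch}
If a length $\ell$ on $\Gamma$ is proper on a finitely generated nilpotent subgroup $N$, then $\asdim(\Gamma,\ell)\ge h(N)$.
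\end{lemma}
\begin{proof}
Any two proper lengths on $N$ are coarsely equivalent, because every ball for one of them is finite and hence bounded for the other. With a word length, a polycyclic group has asymptotic dimension equal to its Hirsch length \cite{DS}.
\end{proof}

\subsection{Boxes}

As usual, lower bounds on dimension will come from Lebesgue's covering theorem \cite[Chapter~IV]{HW}. It says that if a $D$-dimensional cube is covered by finitely many closed sets, and no point lies in more than $D$ of them, then one of the sets meets two opposite faces. We need a discrete version.

A \emph{$D$-box} is a set $Q=\prod_{i=1}^D\{0,\dots,L_i\}$ with all $L_i\ge1$. A \emph{cell} of $Q$ is a subset of the form $\prod_i\{k_i,k_i+1\}$. Two points $t,t'\in Q$ are \emph{opposite} if $\{t_i,t_i'\}=\{0,L_i\}$ for some $i$.

\begin{lemma}\label{lemma:lebesgue}
Let $(W_j)$ be a family of subsets of a $D$-box $Q$. Suppose that every cell is contained in some $W_j$ and that every point lies in $W_j$ for at most $D$ indices $j$. Then some $W_j$ contains two opposite points.
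\end{lemma}
\begin{proof}
Only finitely many $W_j$ are nonempty. Let $\overline W_j$ be the union of the convex hulls of the cells contained in $W_j$. These closed sets cover the solid box $\prod_i[0,L_i]$.

If a point $p$ lies in the convex hull of a cell, then $(\lfloor p_1\rfloor,\dots,\lfloor p_D\rfloor)$ belongs to that cell. Hence $p$ lies in at most $D$ of the sets $\overline W_j$. By Lebesgue's theorem, some $\overline W_j$ meets two opposite faces. The convex hull of a cell which meets a face has a vertex on that face, so $W_j$ contains two opposite points.
\end{proof}

\section{Cyclic groups}\label{section:cyclic}

\subsection{Outline}

In this section we study a length on $\Z$, written $|\cdot|$, which is neither bounded nor proper. Note that $|\cdot|$ does not denote the absolute value. We want to show that it has infinite asymptotic dimension, by mapping boxes of every dimension into $\Z$ with small steps and with opposite faces far apart.

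The map will be a sum of paths. Since $|\cdot|$ need not be geodesic, two nearby points may be joined only by paths that make a long detour. We therefore start by introducing a second length, which measures such detours.

\begin{convention}\label{convention:cyclic}
Until Theorem~\ref{theorem:cyclic}, we fix an unbounded length $|\cdot|$ on $\Z$ and a number $s>0$ such that $|1|\le s$ and the set $\{x : |x|\le s\}$ is infinite.
\end{convention}

\subsection{The path length}

A \emph{path} is a finite sequence of integers $x_0,\dots,x_L$ with $|x_{k+1}-x_k|\le s$ for all $k$. Since $|1|\le s$, any two integers are joined by a path. The \emph{width} of a path is $\max_{j,k}|x_j-x_k|$.

\begin{definition}
The \emph{path length} $\|x\|$ of an integer $x$ is the infimum of the widths of the paths from $0$ to $x$. We set $P_R=\{x : \|x\|<R\}$.
\end{definition}

\begin{lemma}\label{lemma:path_length}
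The path length has the following properties.
\begin{enumerate}
\item It is a length on $\Z$, and $|x|\le\|x\|$ for all $x$, with equality if $|x|\le s$.
\item If $x$ and $y$ lie on a path of width $w$, then $\|x-y\|\le w$.
\item If $x\in P_R$, then there is a path from $0$ to $x$ all of whose differences lie in $P_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translating, negating or reversing a path does not change its width. The width of a concatenation of two paths is at most the sum of their widths. Hence $\|\cdot\|$ is a length. A path from $0$ to $x$ has width at least $|x|$, and if $|x|\le s$ then $(0,x)$ is itself a path. This proves (1).

For (2), take the part of the path between $y$ and $x$ and translate it by $-y$. For (3), take a path from $0$ to $x$ of width less than $R$ and apply (2).
\end{proof}

\subsection{Escaping from finite sets}

The next lemma says that there are paths of controlled size which get away from any prescribed finite set. What matters is that the size does not depend on the finite set. The proof is the classical recurrence argument behind Ca{\l}ka's theorem and Weil's lemma on cyclic subgroups of locally compact groups, applied to the path length.

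\begin{lemma}\label{lemma:escape}
Let $R>s$, and let $F\subset\Z$ be finite and nonempty. There is a path from $0$ to a point $x$ such that all differences of points of the path lie in $P_{2R}$, and $\|x-f\|\ge R$ for every $f\in F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:path_length}(3), it is enough to show that $P_{2R}$ is not contained in $F+P_R$. Suppose that it is.

The set $P_R$ is symmetric, and it is infinite because it contains every $x$ with $|x|\le s$. So we can choose $m\in P_R$ with $m>\max F$. Let $M=m-\min F$.

Given $x\in P_{2R}$, write $x=f+p$ with $f\in F$ and $p\in P_R$. Then
\[
x+(m-f)=p+m\in P_{2R}\qquad\text{and}\qquad 1\le m-f\le M .
\]
Starting from $0$ and repeating this step, we obtain an increasing sequence in $P_{2R}$ whose gaps are at most $M$. Every positive integer $k$ therefore satisfies
\[
|k|\le\|k\|\le 2R+M\|1\|.
\]
This contradicts the assumption that $|\cdot|$ is unbounded.
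\end{proof}

\subsection{Sums of paths}

We now add up escaping paths of different sizes. The largest path is chosen first. Each later path is too small to interfere with the earlier ones, and it escapes from the finite set that they span.

\begin{lemma}\label{lemma:boxes}
Let $D\ge1$ and $R>s$. There are paths $\gamma_i:\{0,\dots,L_i\}\to\Z$ for $1\le i\le D$, with $L_i\ge1$, such that the map
\[
\varphi(t_1,\dots,t_D)=\gamma_1(t_1)+\dots+\gamma_D(t_D)
\]
satisfies $\|\varphi(t)-\varphi(t')\|\ge R$ whenever $t$ and $t'$ are opposite.
\end{lemma}
\begin{proof}
Set $R_i=3^{i-1}R$, so that $R_i=R+2(R_1+\dots+R_{i-1})$. We choose the paths in the order $\gamma_D,\gamma_{D-1},\dots,\gamma_1$.

Suppose that $\gamma_j$ has been chosen for all $j>i$. Let $F_i$ be the finite set of all sums
\[
\sum_{j>i}\bigl(\gamma_j(t_j')-\gamma_j(t_j)\bigr),
\]
with $F_D=\{0\}$. Let $\gamma_i$ be the path given by Lemma~\ref{lemma:escape} for $R_i$ and $F_i$, and let $x_i$ be its endpoint. Since $0\in F_i$, we have $x_i\neq0$, so $L_i\ge1$.

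Now let $t$ and $t'$ be opposite, say $t_i=L_i$ and $t_i'=0$. For some $f\in F_i$ we have
\[
\varphi(t)-\varphi(t')=(x_i-f)+\sum_{j<i}\bigl(\gamma_j(t_j)-\gamma_j(t_j')\bigr).
\]
The first term has path length at least $R_i$, and the $j$th term of the sum has path length less than $2R_j$. Hence
\[
\|\varphi(t)-\varphi(t')\|\ge R_i-2(R_1+\dots+R_{i-1})=R. \qedhere
\]
\end{proof}

\subsection{The dichotomy}

Opposite faces of these boxes are far apart for the path length, but perhaps not for the original length. This is enough, because a cover can be cut into pieces that are connected by paths.

\begin{theorem}\label{theorem:cyclic}
A length on $\Z$ of finite asymptotic dimension is either bounded or proper.
\end{theorem}
\begin{proof}
Suppose that $|\cdot|$ is neither bounded nor proper, and that $\asdim(\Z,|\cdot|)\le d$. Choose $s$ as in Convention~\ref{convention:cyclic}, and set $D=d+1$. Let $\U$ be a cover of $(\Z,|\cdot|)$ as in Definition~\ref{def:asdim} with $\lambda=Ds$, and let $R_0$ bound the diameters of its members.

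Split each $U\in\U$ into \emph{components}, where two points lie in the same component if they are joined by a path contained in $U$. Let $\W$ be the family of all components of all members of $\U$. Every integer lies in at most $D$ members of $\W$. By Lemma~\ref{lemma:path_length}(2), any two points $x,y$ of one member of $\W$ satisfy
\begin{equation}\label{eq:components}
\|x-y\|\le R_0 .
\end{equation}

Apply Lemma~\ref{lemma:boxes} with some $R>\max(R_0,s)$, and let $\varphi:Q\to\Z$ be the resulting map of a $D$-box. Let $C$ be a cell of $Q$. We can pass between any two points of $C$ by changing at most $D$ coordinates one at a time, and each change moves the image under $\varphi$ by at most $s$. Hence $\varphi(C)$ has diameter at most $Ds$, and any two of its points are joined by a path inside $\varphi(C)$. It follows that $\varphi(C)$ lies in a member of $\U$, and in fact in a single component of that member.

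The sets $\varphi^{-1}(W)$, for $W\in\W$, therefore satisfy the hypotheses of Lemma~\ref{lemma:lebesgue}. So there are opposite points $t,t'$ whose images lie in one member of $\W$. But $\|\varphi(t)-\varphi(t')\|\ge R>R_0$, which contradicts \eqref{eq:components}.
\end{proof}

\begin{corollary}\label{corollary:isometry}
Let $g$ be an isometry of a metric space $X$ of finite asymptotic dimension, and let $x\in X$. Then either $d(x,g^kx)$ is bounded, or it tends to infinity as $k\to\infty$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theorem:cyclic} to the length $|k|=d(x,g^kx)$.
\end{proof}

\section{Nilpotent groups and root groups}\label{section:roots}

\subsection{Properness and the center}

In a nilpotent group, the center decides whether a length is proper. Our convention for commutators is $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}\label{lemma:center}
Let $N$ be a finitely generated nilpotent group. A length which is proper on the center of $N$ is proper on $N$.
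\end{lemma}
\begin{proof}
Let $Z_1\subseteq Z_2\subseteq\cdots$ be the upper central series, and let $a_1,\dots,a_m$ generate $N$. We show by induction that the length is proper on $Z_k$. The case $k=1$ is the hypothesis.

Suppose that it is proper on $Z_k$, and let $B\subseteq Z_{k+1}$ be bounded. The commutators $[b,a_i]$ with $b\in B$ form a bounded subset of $Z_k$. Hence the tuple $([b,a_1],\dots,[b,a_m])$ takes only finitely many values. If $b$ and $b'$ give the same tuple, then $b^{-1}b'$ commutes with every $a_i$, so it lies in the finite set $B^{-1}B\cap Z_1$. Thus $B$ is finite.
\end{proof}

\begin{corollary}\label{corollary:nilpotent}
Let $N$ be a finitely generated nilpotent group with infinite cyclic center, and let $\ell$ be a length on $N$ of finite asymptotic dimension. Then either the center is bounded or $\ell$ is proper on $N$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{theorem:cyclic}, applied to the center, with Lemma~\ref{lemma:center}.
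\end{proof}

\subsection{The case of $\SL_n(\Z)$}

We can already treat $\SL_n(\Z)$ itself. This case is the model for the rest of the paper. Let $U_n$ be the group of unipotent upper triangular integer matrices.

\begin{proposition}\label{prop:SLn}
Let $n\ge3$, and let $\ell$ be an unbounded length on $\SL_n(\Z)$ of finite asymptotic dimension. Then $\ell$ is proper on $U_n$, and its asymptotic dimension is at least $n(n-1)/2$.
\end{proposition}
\begin{proof}
The center of $U_n$ is generated by the elementary matrix $e_{1n}$. If $\ell$ is not proper on $U_n$, then $\langle e_{1n}\rangle$ is bounded by Corollary~\ref{corollary:nilpotent}. Each subgroup $\langle e_{ij}\rangle$ is conjugate to this one, so it is bounded too. Carter and Keller \cite{CK} proved that there is an $L$ such that every element of $\SL_n(\Z)$ is a product of at most $L$ powers of the $e_{ij}$. Hence $\ell$ is bounded, a contradiction. The last claim follows from Lemma~\ref{lemma:hirsch}, since $h(U_n)=n(n-1)/2$.
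\end{proof}

\subsection{Chevalley groups}

Let $\Phi$ be a reduced irreducible root system of rank $r\ge2$, and let $\nu$ be its number of positive roots. If all roots have the same length, we call them all long. Let $G$ be the simply connected Chevalley group of type $\Phi$. For example, $\nu=n(n-1)/2$ for $\SL_n$, $\nu=n^2$ for $\Sp_{2n}$, and $\nu=120$ for $E_8$.

Let $K$ be a number field with ring of integers $\O$. Let $S$ be a finite, possibly empty, set of nonzero prime ideals of $\O$, and let $\O_S$ be the ring of $S$-integers.

We use the root elements $x_\alpha(t)$ and the torus elements $h_\alpha(t)$ of \cite{Steinberg}. Recall that $x_\alpha(t+u)=x_\alpha(t)x_\alpha(u)$, and that
\begin{equation}\label{eq:torus}
h_\beta(u)\,x_\alpha(t)\,h_\beta(u)^{-1}=x_\alpha\bigl(u^{\langle\alpha,\beta^\vee\rangle}t\bigr).
\end{equation}
For $\beta\ne\pm\alpha$, we have the commutator formula
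\begin{equation}\label{eq:commutator}
[x_\alpha(t),x_\beta(u)]=\prod_{i,j>0}x_{i\alpha+j\beta}(c_{ij}t^iu^j).
\end{equation}
The product is over the roots of the form $i\alpha+j\beta$, taken in order of increasing $i+j$. The $c_{ij}$ are integers, and $c_{11}\neq0$ if $\alpha+\beta$ is a root. Finally, we need bounded generation.

\begin{theorem}[Tavgen \cite{Tavgen}]\label{theorem:tavgen}
There is an $L$ such that every element of $G(\O_S)$ is a product of at most $L$ elements $x_\alpha(t)$ with $\alpha\in\Phi$ and $t\in\O_S$.
\end{theorem}

\begin{convention}
In the rest of this section, $\Gamma$ is a normal subgroup of $G(\O_S)$ of finite index $q$, and $\ell$ is a length on $\Gamma$. Note that $\Gamma$ contains all $q$th powers. In particular, it contains $x_\alpha(q\O_S)$ for every root $\alpha$.
\end{convention}

\begin{definition}
Let $A$ be $\O$ or $\O_S$. A root $\alpha$ is \emph{bounded over $A$} if the subgroup $x_\alpha(qA)$ is bounded. A subgroup of $\Gamma$ is \emph{large nilpotent} if it is finitely generated and nilpotent of Hirsch length $\nu$.
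\end{definition}

Every nonzero ideal of $A$ has finite index. So, to show that $\alpha$ is bounded over $A$, it is enough to bound $x_\alpha(mA)$ for one nonzero integer $m$ divisible by $q$.

\subsection{Long roots}

Every cyclic subgroup of a long root group is, up to finite index, the center of a large nilpotent subgroup. This gives the following lemma.

\begin{lemma}\label{lemma:long}
Suppose that $\ell$ has finite asymptotic dimension and is not proper on any large nilpotent subgroup. Then every long root is bounded over $\O$.
\end{lemma}
\begin{proof}
Let $\theta$ be a long root, and choose the positive roots so that $\theta$ is the highest root. Let $U$ be the unipotent algebraic group generated by the positive root groups. It has dimension $\nu$. Since we are in characteristic zero, its center is the root group of $\theta$.

Fix a nonzero $a\in\O$. Every root belongs to a basis of the root lattice, so there is a homomorphism $\chi:\Z\Phi\to K^\times$ with $\chi(\theta)=a$. The formula
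\[
\sigma(x_\alpha(t))=x_\alpha(\chi(\alpha)t)
\]
defines an automorphism $\sigma$ of $U(K)$, namely conjugation by an element of the adjoint torus. Choose a positive integer $M$, divisible by $q$, such that $M\chi(\alpha)\in q\O$ for every positive root $\alpha$.

Let $N_0\subseteq U(\Z)$ be the group generated by the $x_\alpha(M)$ with $\alpha$ positive. It is discrete in $U(\R)$ and Zariski dense in $U$. Hence it is a cocompact lattice in $U(\R)$, and its Hirsch length is $\nu$ \cite[Chapter~II]{Raghunathan}. By Zariski density, its center is its intersection with the center of $U$. This is an infinite cyclic subgroup of $x_\theta(\Z)$ containing $x_\theta(M)$.

By the choice of $M$, the group $N=\sigma(N_0)$ is contained in $\Gamma$. It is large nilpotent, so $\ell$ is not proper on it. By Corollary~\ref{corollary:nilpotent} its center is bounded. Therefore $x_\theta(Ma\Z)$ is bounded.

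Now let $a$ run through a $\Z$-basis $a_1,\dots,a_k$ of $\O$, and let $m$ be the product of the corresponding integers $M$. Then $x_\theta(m\O)=\prod_i x_\theta(ma_i\Z)$ is bounded.
\end{proof}

\subsection{Short roots}

We reach the short roots by taking commutators with fixed elements.

\begin{lemma}\label{lemma:short}
If every long root is bounded over $\O$, then every root is bounded over $\O$.
\end{lemma}
\begin{proof}
Let $\delta$ be a short root. The long roots span $\R\Phi$, so there is a long root $\alpha$ with $(\alpha,\delta)>0$. Then $\beta=\delta-\alpha$ is a short root, and $\alpha,\beta$ form a base of a subsystem of type $B_2$ or $G_2$. Formula \eqref{eq:commutator} reads
\[
[x_\alpha(t),x_\beta(u)]=y(t,u)\,z(t,u),\qquad
y(t,u)=x_\delta(c_{11}tu)\,x_{\alpha+2\beta}(c_{12}tu^2).
\]
Here $z(t,u)$ is trivial in type $B_2$. In type $G_2$ it is the product of the factors for the long roots $\alpha+3\beta$ and $2\alpha+3\beta$.

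Let $t$ range over $q\O$, and let $u\in\{q,2q\}$. The commutators form a bounded set because $\alpha$ is bounded over $\O$ and $u$ takes only two values. The elements $z(t,u)$ form a bounded set because they involve only long roots. Hence the elements $y(t,u)$ form a bounded set. Since
\[
y(4t,q)\,y(t,2q)^{-1}=x_\delta(2c_{11}qt)
\]
and $c_{11}\ne0$, the root $\delta$ is bounded over $\O$.
\end{proof}

\subsection{Denominators}

If $S$ is nonempty, the root groups are not finitely generated, and bounding their cyclic subgroups is not enough. In this case we use the torus to clear denominators.

\begin{lemma}\label{lemma:denominators}
Suppose that $S$ is nonempty, that every root is bounded over $\O$, and that $\ell$ is not proper on any subgroup isomorphic to $\Z^r$. Then every root is bounded over $\O_S$.
\end{lemma}
\begin{proof}
Since the class group is finite, there is a $\pi\in\O$ which generates a positive power of the product of the primes in $S$. Then $\O_S=\O[1/\pi]$, and $\pi$ is not a root of unity. Let $\alpha_1,\dots,\alpha_r$ be simple roots. For $\mu=\sum k_i\alpha_i^\vee$ in the coroot lattice, set
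\[
\tau(\mu)=\prod_i h_{\alpha_i}(\pi^{k_i})^q\in\Gamma .
\]
By \eqref{eq:torus}, conjugation by $\tau(\mu)$ takes $x_\alpha(t)$ to $x_\alpha(\pi^{q\langle\alpha,\mu\rangle}t)$. In particular, $\tau$ is an injective homomorphism from a group isomorphic to $\Z^r$. So there is an infinite set $B$ of such $\mu$ for which $\tau(B)$ is bounded, and we may assume that $B=-B$.

Let $V_0\subseteq\R\Phi$ be the subspace of vectors $v$ such that $\langle v,\mu\rangle$ is bounded for $\mu\in B$. Since $B$ is infinite, $V_0$ is a proper subspace.

First let $\alpha$ be a root outside $V_0$. Then $\langle\alpha,\mu\rangle$ takes arbitrarily negative values on $B$. Every $t\in q\O_S$ can therefore be written as $\pi^{q\langle\alpha,\mu\rangle}t'$ with $\mu\in B$ and $t'\in q\O$. This shows that
\[
x_\alpha(q\O_S)\subseteq\tau(B)\,x_\alpha(q\O)\,\tau(B)^{-1},
\]
so $\alpha$ is bounded over $\O_S$.

Now let $\delta$ be a root in $V_0$. We claim that the roots outside $V_0$ span $\R\Phi$. Their span is nonzero. It is preserved by the reflections in the roots of $V_0$, which permute the roots outside $V_0$. It is also preserved by the reflections in all other roots, because it contains those roots. The Weyl group acts irreducibly, so the claim follows.

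Hence there is a root $\alpha\notin V_0$ with $(\alpha,\delta)>0$, and $\beta=\delta-\alpha$ is a root. Any root of the form $i\alpha+j\beta=(i-j)\alpha+j\delta$ with $i\neq j$ lies outside $V_0$. The only root of this form with $i=j>0$ is $\delta$.

Apply \eqref{eq:commutator} with $u=q$ and with $t$ ranging over $q\O_S$. By the first case, the left side ranges over a bounded set, and so does every factor on the right other than $x_\delta(c_{11}qt)$. This factor is then bounded as well. Since $c_{11}\neq 0$, the root $\delta$ is bounded over $\O_S$.
\end{proof}

\section{Bounded orbits}\label{section:orbits}

In Section~\ref{section:roots} we showed that the root groups are bounded unless a large nilpotent subgroup, or a free abelian subgroup of rank $r$, acts properly. We now pass from the root groups to the whole group. We keep the notation $G$, $r$, $\nu$, $\O$, $S$.

\subsection{Lengths on arithmetic groups}

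\begin{theorem}\label{theorem:lengths}
Let $\Gamma$ be a finite index subgroup of $G(\O_S)$, and let $\ell$ be an unbounded length on $\Gamma$ of finite asymptotic dimension. Then at least one of the following holds.
\begin{enumerate}
\item The length $\ell$ is proper on a finitely generated nilpotent subgroup of Hirsch length $\nu$.
\item The set $S$ is nonempty, and $\ell$ is proper on a subgroup isomorphic to $\Z^r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The restriction of $\ell$ to a finite index subgroup is still unbounded and of finite asymptotic dimension. So we may assume that $\Gamma$ is normal in $G(\O_S)$, of index $q$. Suppose that (1) and (2) both fail.

For $g\in G(\O_S)$, define a length on $\Gamma$ by $\ell^g(\gamma)=\ell(g\gamma g^{-1})$. It differs from $\ell$ by an automorphism of $\Gamma$. Thus it has finite asymptotic dimension, and (1) and (2) fail for it too. Apply Lemmas~\ref{lemma:long} and~\ref{lemma:short} to $\ell^g$, followed by Lemma~\ref{lemma:denominators} if $S$ is nonempty. We conclude that for every $g\in G(\O_S)$ and every root $\alpha$, the subgroup
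\begin{equation}\label{eq:conjugates}
g\,x_\alpha(q\O_S)\,g^{-1}
\end{equation}
is bounded for $\ell$.

Let $\gamma\in\Gamma$. By Theorem~\ref{theorem:tavgen}, we can write $\gamma=x_{\beta_1}(t_1)\cdots x_{\beta_L}(t_L)$, where $L$ does not depend on $\gamma$. Fix a finite set of representatives of $\O_S/q\O_S$, and write $t_i=a_i+b_i$ with $a_i$ in this set and $b_i\in q\O_S$. Set $g_i=x_{\beta_1}(a_1)\cdots x_{\beta_i}(a_i)$. Then
\[
\gamma=\bigl(g_1x_{\beta_1}(b_1)g_1^{-1}\bigr)\cdots\bigl(g_Lx_{\beta_L}(b_L)g_L^{-1}\bigr)\,g_L .
\]
The $g_i$ lie in a finite set which does not depend on $\gamma$. So the factors in parentheses lie in a fixed finite union of subgroups of the form \eqref{eq:conjugates}. The last factor $g_L$ belongs to $\Gamma$ because all the others do, and it takes finitely many values. Hence $\ell(\gamma)$ is bounded independently of $\gamma$, a contradiction.
\end{proof}

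\subsection{The dimension of an unbounded action}

\begin{theorem}\label{theorem:main}
Let $G$ be a simply connected Chevalley group of irreducible type, of rank $r\ge2$ and with $\nu$ positive roots. Let $\Gamma$ be a finite index subgroup of $G(\O_S)$, and suppose that $\Gamma$ quasi-acts on a metric space $X$ with unbounded orbits.
\begin{enumerate}
\item If $S$ is empty, then $\asdim X\ge\nu$.
\item If $S$ is nonempty, then $\asdim X\ge r$. Moreover, $\Gamma$ acts by isometries with unbounded orbits on a space of asymptotic dimension exactly $r$.
\end{enumerate}
In particular, for $n\ge3$, every quasi-action of a finite index subgroup of $\SL_n(\Z)$ on a metric space of asymptotic dimension less than $n(n-1)/2$ has bounded orbits.
\end{theorem}
\begin{proof}
We may assume that $\asdim X$ is finite. Lemma~\ref{lemma:orbit} gives an unbounded length $\ell$ on $\Gamma$ with $\asdim(\Gamma,\ell)\le\asdim X$. Both lower bounds now follow from Theorem~\ref{theorem:lengths} and Lemma~\ref{lemma:hirsch}, since $\nu\ge r$.

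Suppose that $S$ contains a prime $\mathfrak p$. Then $\Gamma$ acts by isometries on the Bruhat--Tits building of $G(K_{\mathfrak p})$. This is a Euclidean building of rank $r$, so its asymptotic dimension is at most $r$ by \cite{LS}. With $\pi$ as in the proof of Lemma~\ref{lemma:denominators}, a positive power of $h_\alpha(\pi)$ lies in $\Gamma$ and translates an apartment nontrivially. The orbits are therefore unbounded, and the dimension is exactly $r$ by the lower bound.
\end{proof}

\begin{remark}\label{remark:sharp}
The group $\SL_n(\Z)$ acts properly on the symmetric space $\SL_n(\R)/\SO(n)$, whose asymptotic dimension is $n(n+1)/2-1$; see \cite{CG, Ji}. So the least asymptotic dimension of an unbounded action lies between $n(n-1)/2$ and $n(n+1)/2-1$. Our lower bound is the virtual cohomological dimension of $\SL_n(\Z)$ \cite{BS}. Since the group acts on its own Cayley graph, any improvement of the bound would imply that its asymptotic dimension exceeds its virtual cohomological dimension.
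\end{remark}

\subsection{Graphs and surfaces}

Theorem~\ref{theorem:main} applies to graphs with vertices of infinite valence. For instance, every Cayley graph of $\SL_n(\Z)$, $n\ge 3$, with respect to any finite or infinite generating set, either has finite diameter or has asymptotic dimension at least $n(n-1)/2$. Here is another consequence.

\begin{corollary}\label{corollary:planar}
Let $\Gamma$ be a finite index subgroup of $G(\O)$, for example of $\SL_3(\Z)$. Let $X$ be a connected graph which excludes some finite graph as a minor, or a complete connected Riemannian surface of finite genus. Then every quasi-action of $\Gamma$ on $X$ has bounded orbits.
\end{corollary}
\begin{proof}
Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott proved in \cite{BBEGLPS} that such spaces have asymptotic dimension at most $2$. Since $r\ge2$, we have $\nu\ge3$.
\end{proof}

Our proof uses unipotent subgroups and bounded generation, so it says nothing about cocompact lattices. We do not know the answer to the following question.

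\begin{question}
Let $\Gamma$ be a cocompact lattice in a simple Lie group of real rank $r\ge2$. Does every action of $\Gamma$ by isometries on a metric space of asymptotic dimension less than $r$ have bounded orbits?
\end{question}

\end{document}
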